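\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
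\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}
\newcommand{\op}{\mathrm{op}}\newcommand{\act}{\mathrm{act}}
\newcommand{\nc}{\mathrm{nc}}\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\conn}{conn}\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bConn}{\overline{\Conn}}

\begin{document}
\title{Optimal Eckmann-Hilton arguments for equivariant operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart's equivariant Eckmann-Hilton argument bounds the connectivity of a Boardman-Vogt tensor product of unital $G$-operads in the arities supported by the factors. We find the optimal bound in every arity, assuming no relation between the supports. For instance, the tensor product of a $k$-connected and an $\ell$-connected reduced $G$-operad is $(k+\ell+2)$-connected when the supports agree, $\ell$-connected when the second support is strictly larger, and $\min(k,\ell)$-connected when the supports are incomparable. We construct operads attaining the bound in all arities at once.

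The bound follows from an exact formula, valid for unital $G$-operads with any number of colors, which computes the connectivity of the tensor product from joins of spaces attached to the factors. In particular, the space of norms from a maximal subgroup in a tensor product is the join of the spaces of norms in the factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Two unital multiplications on a set coincide as soon as they interchange. On a space, interchange instead supplies a path between the two multiplications, and Schlank and Yanovski showed that such paths make tensor products highly connected: the Boardman-Vogt tensor product of a $k$-connected and an $\ell$-connected reduced $\infty$-operad is $(k+\ell+2)$-connected \cite{SY}.

Now fix a finite group $G$. An operation in a $G$-operad has as its \emph{arity} a finite $H$-set $S$, for some subgroup $H\subset G$; operations of arity $[H/K]$ are norms, or transfers. A $G$-operad is \emph{reduced} if its spaces $\cO(S)$ of operations are contractible whenever $S$ has at most one element. The arities with $\cO(S)\neq\emptyset$ form its \emph{support} $A\cO$, which is a unital weak indexing system, and $\cO$ is called \emph{$k$-connected} if $\cO(S)$ is $k$-connected for all $S\in A\cO$.

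Stewart extended the theorem of Schlank and Yanovski to pairs of $G$-operads with $A\cO=A\cP$ \cite[Thm.~B]{EHA}. More generally, let $\Conn_\cO(I)$ be the least connectivity of $\cO(S)$ as $S$ ranges over a weak indexing system $I$, an empty space having connectivity $-2$. Then \cite[Thm.~C]{EHA} is the inequality
\begin{equation}\label{eq:stewart}
\Conn_{\cO\otimes\cP}(I)\ \geq\ \Conn_\cO(I)+\Conn_\cP(I)+2.
\end{equation}
Stewart observes that it is not sharp. Indeed, $\cO\otimes\cP$ is supported on the join $A\cO\vee A\cP$, and \eqref{eq:stewart} gives no information once $I$ is contained in neither $A\cO$ nor $A\cP$. We determine the best possible replacement for \eqref{eq:stewart}. Its simplest consequence is the following.

\begin{maintheorem}\label{thm:global}
Let $\cO$ and $\cP$ be reduced $G$-operads which are $k$- and $\ell$-connected, with $-1\leq k,\ell\leq\infty$, and with supports $I$ and $J$. Then $\cO\otimes\cP$ is $n$-connected, where
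\[
n=\begin{cases}
k+\ell+2 & I=J,\\
\ell & I\subsetneq J,\\
k & J\subsetneq I,\\
\min(k,\ell) & \text{otherwise.}
\end{cases}
\]
This value is optimal for all $k,\ell,I,J$, provided $I\vee J$ contains an arity with at least two elements.
\end{maintheorem}

The case $I=J$ is Stewart's theorem, and the case $k=\ell=\infty$ is her solution of the Blumberg-Hill conjecture on tensor products of $\cN_\infty$-operads \cite{BH,Tensor}.

The general bound treats one arity at a time and uses two notions about finite $H$-sets. Call an arity \emph{nontrivial} if it has at least two elements. A \emph{block} of an $H$-set $S$ is a nonempty subset $B$ which is equal to or disjoint from each translate $hB$. We regard $B$ as an arity over its stabilizer, and write $B\preceq S$ if $B$ is a nontrivial block of $S$, allowing $B=S$. Second, for a unital weak indexing system $I$, every nonempty $S$ has a \emph{largest quotient $S_I$ belonging to $I$}.

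We also allow many colors. In a unital $G$-operad, inserting units into all but one input of an operation leaves a unary operation. A \emph{profile} $f$ of arity $S$ prescribes the colors of an $S$-ary operation together with all of these unary operations, and $\cO(f)$ denotes the space of operations with profile $f$. A reduced operad has one profile in each arity, with $\cO(f)=\cO(S)$. Put
\[
c_\cO(S)=\inf\{\conn\cO(f)\mid f\text{ is a profile of arity }B\preceq S\},
\qquad
\Conn_\cO(I)=\inf_{S\in I}c_\cO(S).
\]
For reduced operads this agrees with the previous definition of $\Conn_\cO$. Finally, let $\langle T\rangle$ be the unital weak indexing system generated by $T$, and for nontrivial $S$ put
\[
\bar c_\cO(S)=c_\cO(S_{A\cO}),\qquad \bConn_\cO(S)=\Conn_\cO\langle S_{A\cO}\rangle,
\]
except that both numbers are defined to be $-2$ when $S_{A\cO}$ is a point.

\begin{maintheorem}[Eckmann-Hilton argument for arbitrary supports]\label{thm:bound}
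Let $\cO_1,\dots,\cO_m$ be unital $G$-operads with tensor product $\cO$. For every arity $S$ and every unital weak indexing system $I$,
\begin{align}
c_\cO(S)+2\ &\geq\ \min_{B\preceq S}\ \sum_{i=1}^m\bigl(\bar c_{\cO_i}(B)+2\bigr),\label{eq:arity}\\
\Conn_\cO(I)+2\ &\geq\ \inf_{\substack{B\in I\\ \text{nontrivial}}}\ \sum_{i=1}^m\bigl(\bConn_{\cO_i}(B)+2\bigr).\label{eq:conn}
\end{align}
\end{maintheorem}

Thus a factor contributes to the connectivity in arity $B$ whenever it has operations indexed by \emph{some nontrivial quotient} of $B$. We have $\bConn_{\cO_i}(B)\geq\Conn_{\cO_i}(I)$ for $B\in I$, so \eqref{eq:conn} implies \eqref{eq:stewart}. Neither \eqref{eq:arity} nor \eqref{eq:conn} can be improved.

\begin{maintheorem}[Sharpness]\label{thm:sharp}
Let $\cO_1,\dots,\cO_m$ be reduced $G$-operads.
\begin{enumerate}[label=(\alph*)]
\item There are reduced $\cO_i'$ with $c_{\cO'_i}=c_{\cO_i}$ for which \eqref{eq:arity} is an equality for every $S$.
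\item There are reduced $\cO_i'$ with $\Conn_{\cO'_i}=\Conn_{\cO_i}$ for which \eqref{eq:conn} is an equality for every $I$.
\item Let $c,c',c''$ be the functions $c_{(-)}$ of three $0$-connected reduced $G$-operads with the same support. There are reduced $\cO,\cP$ with $(c_\cO,c_\cP,c_{\cO\otimes\cP})=(c,c',c'')$ if and only if $c''\geq c+c'+2$.
\end{enumerate}
\end{maintheorem}

By (c), the connectivities of the factors do not determine the connectivity of a tensor product, so an exact formula needs more information. To each profile $f$ of nontrivial arity $S$ we attach a space $L_f(\cO)$, its \emph{link}. For reduced $\cO$ we write it as $L_S(\cO)$; it is glued from the spaces $\cO(T)$ as $T$ runs over the nontrivial quotients of $S$. A profile for $\cO\otimes\cP$ is a pair of profiles for $\cO$ and $\cP$.

\begin{maintheorem}[Exact formula]\label{thm:links}
For unital $G$-operads $\cO,\cP$ and profiles $f,g$ of the same nontrivial arity, $L_{(f,g)}(\cO\otimes\cP)$ is equivalent to the join $L_f(\cO)*L_g(\cP)$. Moreover, for unital $\cO_1,\dots,\cO_m$,
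\[
c_{\cO_1\otimes\dots\otimes\cO_m}(S)=\min_{B\preceq S}\ \inf_{f_1,\dots,f_m}\ \conn\bigl(L_{f_1}(\cO_1)*\dots*L_{f_m}(\cO_m)\bigr),
\]
where $f_i$ ranges over the profiles of arity $B$ for $\cO_i$.
\end{maintheorem}

\subsection*{Corollaries}
We record three consequences. The second shows that the rate of stabilization given by \eqref{eq:stewart} is exact for most operads. The third concerns the strongest inequality one could hope for, in which a single structure space is bounded with no reference to its blocks.

\begin{maincorollary}\label{cor:main}
Let $\cO$ and $\cP$ be reduced $G$-operads.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is $2\cdot *_H$, or $[H/K]$ for a maximal subgroup $K\subsetneq H$, then $(\cO\otimes\cP)(S)\simeq\cO(S)*\cP(S)$.
\item If the structure spaces of $\cO$ have finitely generated homology groups and $c_\cO(S)\neq0$, then $c_{\cO^{\otimes n}}(S)+2=n\,(c_\cO(S)+2)$ for all $n\geq1$.
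\item If $A\cO$ and $A\cP$ are closed under quotients, then for every $S$,
\[
\conn(\cO\otimes\cP)(S)\geq\conn\cO(S)+\conn\cP(S)+2.
\]
Without this hypothesis the inequality is false, already for $G=C_2$.
\end{enumerate}
\end{maincorollary}

\subsection*{The strategy}
An induction over blocks shows that links detect connectivity. They also depend only on the largest quotient of the arity which the operad supports. These two facts reduce Theorem~\ref{thm:bound} to the join formula. To prove that formula, we extend the link to an invariant of arbitrary $\infty$-categories over a cocartesian $G$-operad and show that maps out of this invariant are represented by a $G$-operad. The universal property of $\cO\otimes\cP$ then lets us compute its link on the product category $\cO^\otimes\times\cP^\otimes$. There the join appears because a map $S\to T\times T'$ is nonconstant exactly when one of its components is.

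The argument in \cite{EHA} goes through the connectivity of Wirthm\"uller maps. We do not use it or \eqref{eq:stewart}; Example~\ref{ex:wirth} shows that \cite[Thm.~D]{EHA} needs an additional hypothesis when $I$ is smaller than the support. Our bound extends to almost-unital operads (Remark~\ref{rem:almost}). We work with finite groups throughout, and do not treat the general atomic orbital $\infty$-categories allowed in \cite{EHA}.

\subsection*{Earlier work}
The closest results are those of \cite{EHA} and \cite{SY}, and we rely on the foundations in \cite{NS,BHS,EBV,Tensor}. The appearance of joins goes back to Fiedorowicz and Vogt, who identified the binary operations of suitable strict nonequivariant tensor products as a join \cite[\S4]{FV}; Schlank and Yanovski point out the resulting analogy between tensor products and joins. Liu proved a nonequivariant Eckmann-Hilton argument which keeps track of arities \cite{Liu}. The categories of factorizations defining our links are relatives of Barkan's partition categories \cite{Barkan}, and our use of maps into $T\times T'$ follows the idea behind the box product of configuration categories of Boavida de Brito and Weiss \cite{BW}.

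\section{Preliminaries}
\subsection{Preliminaries on connectivity and arities}
A space $X$ is $k$-connected if $\tau_{\leq k}X\simeq *$, and $\conn X\in\{-2,-1,\dots,\infty\}$ is the largest such $k$. A map is $k$-connected if all its fibers are. Such maps are $\tau_{\leq k}$-equivalences, and they are closed under base change, finite products, and colimits in the arrow category. In particular, a colimit of $k$-connected spaces over a weakly contractible $\infty$-category is $k$-connected. Joins satisfy $\conn(X*Y)\geq\conn X+\conn Y+2$. Empty infima are $\infty$, and $|\cC|$ denotes the classifying space of $\cC$.

Let $\FF_G$ be the category of finite $G$-sets. We identify a finite $H$-set $S$ with the map $G\times_HS\to G/H$ in $\FF_G$; in particular, conjugate arities are isomorphic. The blocks of $S$ are exactly the nonempty fibers of equivariant maps out of $S$, and a block of a block is a block.

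A \emph{unital weak indexing system} \cite{Windex} is a class $I$ of arities which contains $\emptyset_H$ and $*_H$ for all $H$, is closed under isomorphism and restriction, and contains $S$ whenever there is an equivariant map $S\to T$ such that $T$ and all fibers belong to $I$. It follows that $I$ is closed under invariant subsets, blocks, and products. If $T$ and $T'$ are quotients of $S$ in $I$, then so is the image of $S\to T\times T'$. Hence a nonempty $S$ has a quotient $S_I\in I$ through which all its quotients in $I$ factor.

\subsection{Preliminaries on $G$-operads}
A span of finite $G$-sets is \emph{inert} if its forward leg is invertible, and \emph{active} if its backward leg is invertible. For an orbit $U\subset T$, let $\rho_U$ be the inert span from $T$ to $U$. A \emph{$G$-operad} \cite{NS,BHS,EBV} is a functor $\pi\colon\cO^\otimes\to\Span(\FF_G)$ with cocartesian lifts of inert spans, called \emph{inert morphisms}, such that the $\rho_U$ induce equivalences
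\[
\cO_T\simeq\prod_U\cO_U,\qquad \Map^\phi(z,z')\simeq\prod_U\Map^{\rho_U\phi}(z,z'|_U).
\]
Here a superscript selects the morphisms over a given span. Maps of $G$-operads are functors over $\Span(\FF_G)$ preserving inert morphisms. The inert morphisms and the morphisms over active spans form a factorization system; the latter make up the subcategory $\cO^\act$.

The fibers $\cO_T$ form the underlying $G$-$\infty$-category $U\cO$. For an arity $S\to V$ and colors $x\in\cO_S$, $y\in\cO_V$, let $\cO(x;y)$ be the space of active morphisms $x\to y$ over $S\to V$. We call $\cO$ \emph{unital} if every $\cO(\emptyset;y)$ is contractible. Restricting to the stabilizer of each point of $S$ and inserting units at all other points then defines the \emph{axial map}
\[
\cO(x;y)\longrightarrow\Map_{\cO_S}(x,y|_S),
\]
naturally in $\cO$. A \emph{profile} $f$ consists of $x$, $y$ and a point of the target, and $\cO(f)$ is the fiber over $f$. A unital operad is \emph{cocartesian} if all axial maps are equivalences, and reduced if $U\cO\simeq*$. The support $A\cO$ is the unital weak indexing system generated by the arities of operations of $\cO$; for reduced $\cO$ these arities already form such a system. In statements about connectivity we assume that $\cO$ has a color over $G/G$, so that every arity has a profile.

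We use the following facts, most of which are also recalled in \cite[\S1.3]{EHA}.
\begin{enumerate}[label=(T\arabic*)]
\item A \emph{bifunctor} is a functor $\cO^\otimes\times\cP^\otimes\to\cQ^\otimes$ lying over $\Span(\times)$ and taking pairs of inert morphisms to inert morphisms. The tensor product $\cO\otimes\cP$ receives the universal bifunctor. It underlies a closed symmetric monoidal structure with internal hom $\underline{\mathrm{Alg}}^\otimes$, and it commutes with restriction to subgroups \cite[\S3.2]{EBV}, \cite[\S3.1]{Tensor}.
\item The functor $\EE_0\otimes(-)$ is the localization onto unital $G$-operads, so these are closed under tensor products \cite[Cor.~2.15]{Tensor}. Supports of tensor products are joins of supports \cite[Prop.~1.44]{Tensor}.
\item If $\cO$ is unital and $\cQ$ is cocartesian, then $U\colon\Map(\cO,\cQ)\to\Map(U\cO,U\cQ)$ is an equivalence. Moreover, $\underline{\mathrm{Alg}}^\otimes_\cO(\cQ)$ is cocartesian, and its underlying $G$-$\infty$-category is naturally $\underline{\mathrm{Fun}}_G(U\cO,U\cQ)$ \cite[Prop.~1.62]{Tensor}.
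\end{enumerate}

We will build operads from their nerves, regarded as simplicial spaces.

\begin{lemma}\label{lem:nerve}
Let $\cQ$ be a $G$-operad and $X\to N\cQ^\otimes$ a map of simplicial spaces, with fiber $X(\sigma)$ over a simplex $\sigma$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $X(\sigma)$ is the product of the fibers over the $n$ consecutive edges of $\sigma$, for all $n$-simplices and $n\geq0$;
\item for $\phi$ inert, $X(\phi)\simeq*$ and composition $X(\psi)\to X(\psi\phi)$ is an equivalence;
\item composition with the inert projections gives $X(\phi)\simeq\prod_UX(\rho_U\phi)$.
\end{enumerate}
Then $X$ is the nerve of a $G$-operad over $\cQ$, in which a morphism is inert exactly when its image in $\cQ^\otimes$ is.
\end{lemma}
\begin{proof}
By (i), $X$ is a Segal space with the same objects as $\cQ^\otimes$. Equivalences in $\cQ^\otimes$ lift uniquely by (ii), so $X$ is complete. Also by (ii), the unique lift of an inert morphism is cocartesian. The two product conditions follow from (iii) and the same conditions for $\cQ$.
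\end{proof}

\subsection{Cocartesian $G$-operads}
For a $G$-$\infty$-category $\cU$, let $\pi\colon\cF(\cU)\to\FF_G$ be the cartesian fibration with fibers $\cU_T$. Let $\cU^\sqcup=\Span(\cF(\cU))$ be the $\infty$-category of spans whose backward legs are cartesian; see \cite{HHLN} for span categories and the fact that their formation preserves limits. The space of morphisms $z\to z'$ over $T\leftarrow R\to T'$ is $\Map_{\cU_R}(z|_R,z'|_R)$. Thus $\cU^\sqcup$ is a cocartesian $G$-operad with active subcategory $\cF(\cU)$. By (T3), a unital $\cO$ with $U\cO=\cU$ has a canonical map $\eta\colon\cO\to\cU^\sqcup$. It acts on operations by the axial maps, and profiles are morphisms in $\cF(\cU)$.

The functor $\cF(\cU\times\cV)\to\cF(\cU)\times\cF(\cV)$ has a right adjoint $\boxtimes$, which pulls $z$ and $z'$ back to $\pi z\times\pi z'$. It preserves pullbacks and cartesian morphisms, so it induces a bifunctor $\cU^\sqcup\times\cV^\sqcup\to(\cU\times\cV)^\sqcup$.

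\begin{lemma}\label{lem:underlying}
Let $\cO,\cP$ be unital, with $U\cO=\cU$ and $U\cP=\cV$. The map $\cO\otimes\cP\to(\cU\times\cV)^\sqcup$ induced by $\eta\boxtimes\eta$ is an equivalence on underlying $G$-$\infty$-categories.
\end{lemma}
\begin{proof}
Mapping into cocartesian operads and using (T1)--(T3) gives a natural equivalence $U(\cO\otimes\cP)\simeq\cU\times\cV$. We may therefore assume $\cO=\cU^\sqcup$ and $\cP=\cV^\sqcup$, and the map in question becomes a natural endomorphism of $(\cU,\cV)\mapsto\cU\times\cV$. By naturality for the maps to $*$, it is a product of two natural endomorphisms of the identity functor.

Any natural endomorphism of the identity is invertible on orbits, since endomorphisms of orbits are invertible. It is invertible on the constant $G$-category $[n]$, since it fixes the vertices. It commutes with products and colimits, and products of these objects generate under colimits, so it is always invertible.
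\end{proof}

For $\cK\to\Span(\FF_G)$, put $\cK_*=\cK\times_{\Span(\FF_G)}\Span((\FF_G)_{*/})$. Its objects are pairs $(z,t)$ with $t\in(\pi z)^G$, and its morphisms carry a fixed point in the apex of their span. Write $\cU_G$ for the value of $\cU$ at $G/G$. The functor $(z,t)\mapsto z|_t$ from $\cF(\cU)\times_{\FF_G}(\FF_G)_{*/}$ to $\cU_G$ inverts cartesian morphisms. It therefore extends over spans to a functor $\ev\colon(\cU^\sqcup)_*\to\cU_G$.

\begin{lemma}\label{lem:localization}
For $\cO$ unital with $U\cO=\cU$, the composite $\ev\colon(\cO^\otimes)_*\to\cU_G$ is the localization at the morphisms lying over inert morphisms of $\cO^\otimes$.
\end{lemma}
\begin{proof}
Taking fixed points preserves pullbacks. Hence $\Span((\FF_G)_{*/})\to\Span(\FF_G)$ has unique lifting of factorizations, and so is exponentiable \cite{AF}. For each $\infty$-category $\cC$, the functor $\cK\mapsto\Map(\cK_*,\cC)$ is then represented by some $\widetilde\cC\to\Span(\FF_G)$. Its fiber over $T$ is $\cC^{T^G}$, and its space of morphisms $z\to z'$ over $T\xleftarrow{p}R\xrightarrow{q}T'$ is $\prod_{r\in R^G}\Map_\cC(z_{pr},z'_{qr})$.

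This is a cocartesian $G$-operad. A morphism over an inert span is inert exactly when all its components are invertible, so maps of $G$-operads $\cO\to\widetilde\cC$ are the functors $(\cO^\otimes)_*\to\cC$ inverting the stated morphisms. Also, $U\widetilde\cC$ is right Kan extended from the value $\cC$ at $G/G$. By (T3), such functors therefore correspond, by restriction, to functors $\cU_G\to\cC$. So $\cU_G\to(\cO^\otimes)_*$ becomes an equivalence after localizing the target, and $\ev$ is a retraction of it which inverts the stated morphisms.
\end{proof}

\section{Links of $G$-operads}
We define links for $G$-sets. The link of a profile whose arity is an $H$-set is then defined in $\Res^G_H\cO$. Throughout this section $\cU$ is a $G$-$\infty$-category, $\cF=\cF(\cU)$, and $f\colon x\to y$ is a morphism of $\cF$ over $S\to*$, with $S$ nontrivial. Also, $\cO$ is a unital $G$-operad with $U\cO=\cU$.

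\subsection{Links detect connectivity}
\begin{definition}
Let $\cL_f(\cO)$ be the full subcategory of $\cO^\act_{/y}\times_{\cF_{/y}}(\cF_{/y})_{f/}$ on the operations $w\to y$ of $\cO$, equipped with a factorization $x\to w\to y$ of $f$ in $\cF$, such that $S\to\pi w$ is surjective and $\pi w$ is nontrivial. The \emph{link} is $L_f(\cO)=|\cL_f(\cO)|$. We write $\lambda_\cO(S)$ for the least connectivity of a link of arity $S$.
\end{definition}

Let $\cJ$ be the $\infty$-category of operations $w\to y$ equipped with a surjection $q\colon S\to\pi w$ onto a nontrivial $G$-set. Since $\cL_f(\cO)\to\cJ$ is a left fibration,
\begin{equation}\label{eq:linkcolim}
L_f(\cO)\simeq\colim_{(w,q)\in\cJ}\Map^q_{\cF_{/y}}(x,w).
\end{equation}

\begin{proposition}\label{prop:detect}
There is a map $\cO(f)\to L_f(\cO)$, which is $k$-connected if $c_\cO(B)\geq k$ for all proper blocks $B\preceq S$. Consequently
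\[
c_\cO(S)=\min_{B\preceq S}\lambda_\cO(B).
\]
\end{proposition}
\begin{proof}
The composition map $\colim_\cJ\Map^q_\cO(x,w)\to\cO(x;y)$ is an equivalence. Indeed, its fiber over $\mu$ is the classifying space of an $\infty$-category of factorizations $x\to w\to y$ of $\mu$, and this has the initial object $w=x$. So $\eta$ induces a map
\[
\cO(x;y)\simeq\colim_\cJ\Map^q_\cO(x,w)\longrightarrow\colim_\cJ\Map^q_\cF(x,w)
\]
over $\Map_\cF(x,y)$. By \eqref{eq:linkcolim}, on fibers over $f$ it is a map $\cO(f)\to L_f(\cO)$. Each $\Map^q_\cO(x,w)\to\Map^q_\cF(x,w)$ is a product of axial maps whose arities are fibers of $q$. These fibers are proper blocks of $S$, and axial maps of one-element arities are equivalences. This proves the first claim.

For the second, induct on the cardinality of $S$, over all subgroups at once. If either side of the equation is at least $k$, then $c_\cO(B)\geq k$ and $\lambda_\cO(B)\geq k$ for all proper $B\preceq S$. By the first claim, $\cO(f)$ is then $k$-connected if and only if $L_f(\cO)$ is.
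\end{proof}

\begin{remark}\label{rem:homology}
Suppose $\cO$ is reduced and $\Bbbk$ is a field. If the spaces $\cO(B)$ for $B\preceq S$ are nonempty and have no reduced $\Bbbk$-homology in degrees $\leq k$, then the same holds for $L_S(\cO)$. For the proof exhibits $\cO(S)\to L_S(\cO)$ as a colimit of maps $Z\to*$ with $Z$ a finite product of such spaces, so its relative homology vanishes in degrees $\leq k+1$.
\end{remark}

\subsection{Links in unsupported arities}
\begin{proposition}\label{prop:quotient}
Put $\bar S=S_{A\cO}$. If $\bar S$ is a point, then $L_f(\cO)=\emptyset$. Otherwise $\lambda_\cO(S)\geq\lambda_\cO(\bar S)$, and $L_S(\cO)\simeq L_{\bar S}(\cO)$ when $\cO$ is reduced. In all cases $\lambda_\cO(S)\geq\bar c_\cO(S)$.
\end{proposition}
\begin{proof}
For $(w,q)\in\cJ$ we have $\pi w\in A\cO$, so $q$ factors uniquely through a map $\bar q\colon\bar S\to\pi w$. Thus $\cJ$ is empty if $\bar S$ is a point, and otherwise $S$ and $\bar S$ have the same category $\cJ$.

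Let $\mathcal G$ be the $\infty$-category of factorizations $x\to\bar x\xrightarrow{\bar f}y$ of $f$ in $\cF$ over $S\to\bar S\to*$. The cartesian lift of $\bar S\to*$ is a terminal object of $\mathcal G$. For each $(w,q)$, the map
\[
\colim_{\bar x\in\mathcal G^\op}\Map^{\bar q}_{\cF_{/y}}(\bar x,w)\longrightarrow\Map^q_{\cF_{/y}}(x,w)
\]
is an equivalence: its fiber over a map $a$ classifies factorizations of $a$ over $S\to\bar S\to\pi w$, and a cartesian lift is again terminal among these. By \eqref{eq:linkcolim}, $L_f(\cO)\simeq\colim_{\mathcal G^\op}L_{\bar f}(\cO)$. Since $\mathcal G$ is weakly contractible, $\lambda_\cO(S)\geq\lambda_\cO(\bar S)$. For reduced $\cO$ we have $\mathcal G\simeq*$. Finally, $\lambda_\cO(\bar S)\geq c_\cO(\bar S)$ by Proposition~\ref{prop:detect}.
\end{proof}

\subsection{The mapping-out property of links}
Put $\cQ=\cU^\sqcup$. We now extend $L_f$ to all small $\infty$-categories over $\cQ$.

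Call a morphism $x\to z$ of $\cF$ \emph{constant} if the map of sets $S\to\pi z$ is constant. Its value is then a $G$-fixed point. Let $\cD=\Span(\cF_{x/})$, where backward legs are required to be cartesian in $\cF$. A morphism of $\cD$ is a span in $\cF$ together with a map from $x$ to its apex, and we call it \emph{constant} if that map is constant. An object is constant if its identity is. We have two basic properties.
\begin{enumerate}[label=(D\arabic*)]
\item A lift to $\cD$ of a chain of morphisms of $\cQ$ is the same as a map from $x$ to the apex of the composite span. In particular, $\cD\to\cQ$ has unique lifting of factorizations.
\item A composite is constant if and only if both factors are, because a map into a pullback of sets is constant if and only if both its components are.
\end{enumerate}
Let $\cD^c\subset\cD$ be the subcategory of constant objects and morphisms, and put $\cU_{x/}=\cU_G\times_\cF\cF_{x/}$. A constant map $x\to z$ is a fixed point $t$ together with a map $x\to z|_t$. Passing to spans gives
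\begin{equation}\label{eq:constant}
\cD^c\simeq\cQ_*\times_{\cU_G}\cU_{x/}.
\end{equation}
We again write $\ev\colon\cD^c\to\cU_{x/}$ for the projection. Note that $f$ is an object of $\cU_{x/}$.

\begin{construction}
For $\cK\to\cQ$, let $\cD_\cK$ and $\cD^c_\cK$ be the pullbacks of $\cD$ and $\cD^c$ to $\cK$. By (D2), the spaces $\Map^\nc(d,b)$ of nonconstant morphisms form a functor of $(d,b)\in\cD_\cK^\op\times\cD^c_\cK$. Writing $\ev_!$ for left Kan extension along $\ev\colon\cD^c_\cK\to\cU_{x/}$, define
\[
F_\cK(b)=\colim_{d\in\cD_\cK^\op}\Map^\nc(d,b),\qquad
\Lambda(\cK)=(\ev_!F_\cK)(f),\qquad
\Theta(\cK)=(\ev_!*)(f).
\]
Thus $\Theta$ is obtained by replacing $\Map^\nc$ with $\Map$ in the definition of $\Lambda$.
\end{construction}

\begin{lemma}\label{lem:compute}
Regard $\cO^\otimes$ as lying over $\cQ$ by $\eta$. Then $\Lambda(\cO^\otimes)\simeq L_f(\cO)$ and $\Theta(\cO^\otimes)\simeq*$.
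\end{lemma}
\begin{proof}
Write $\cK=\cO^\otimes$ and $F=F_\cK$. Then $F(b)$ is the classifying space of the full subcategory of $(\cD_\cK)_{/b}$ on the nonconstant morphisms. By (D1), the inert-active factorization system lifts to $\cD_\cK$, with active part $\mathcal A=\cO^\act\times_\cF\cF_{x/}$. So $\mathcal A_{/b}$ is reflective in $(\cD_\cK)_{/b}$. The reflection does not change the apex of a span, so $F(b)$ may be computed in $\mathcal A_{/b}$.

Call $(w,x\to w)\in\mathcal A$ \emph{surjective} if $S\to\pi w$ is. For any object of $\mathcal A$, let $T\subset\pi w$ be the image of $S$. Inserting units gives an active morphism $w|_T\to w$. By unitality it is cartesian over $\FF_G$, as is its image in $\cF$. It therefore exhibits the surjective objects as a coreflective subcategory of $\mathcal A$, and the coreflection does not affect constancy. Hence $F(b)$ is the classifying space of the $\infty$-category of nonconstant surjective objects of $\mathcal A$ over $b$. In particular, $F(y,f)\simeq L_f(\cO)$.

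For a constant object $b$, with coreflection $b_0\to b$, this description shows that $F(b_0)\to F(b)$ is an equivalence. Here $b_0$ is the restriction of $b$ to its marked fixed point, and the inert projection $b\to b_0$ is a retraction of $b_0\to b$. So $F$ inverts these projections. For any inert $b\to b'$ in $\cD_\cK^c$, the composite $b\to b'\to b'_0$ is such a projection, so $F$ inverts $b\to b'$ too.

By \eqref{eq:constant}, $\ev\colon\cD^c_\cK\to\cU_{x/}$ is the base change of the localization in Lemma~\ref{lem:localization} along a left fibration. Base change along a left fibration preserves colimits, so this is again the localization at the inert morphisms. Therefore $F\simeq\ev^*F'$ for some $F'$, and $\ev_!\ev^*\simeq\mathrm{id}$. We conclude that $\Lambda(\cK)\simeq F'(f)\simeq F(y,f)$ and that $\Theta(\cK)\simeq*$.
\end{proof}

\begin{proposition}\label{prop:represent}
For each space $Y$ there is a map of $G$-operads $\cR_Y\to\cQ$, detecting inert morphisms, with an equivalence
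\[
\Map_{/\cQ}(\cK,\cR_Y^\otimes)\simeq\Map(\Lambda(\cK),Y)
\]
natural in $\infty$-categories $\cK$ over $\cQ$.
\end{proposition}
\begin{proof}
Unstraightening the colimits defining $\Lambda$ gives $\Lambda(\cK)=|\cW_\cK|$, where $\cW_\cK$ is the $\infty$-category of nonconstant twisted arrows $d\to b$, with $b$ varying in $\cD^c_\cK$, together with a map $\ev(b)\to f$. Twisted arrow categories preserve pullbacks, so $\cW_\cK\simeq\Tw(\cK)\times_{\Tw(\cQ)}\cW_\cQ$. Thus $\Lambda$ extends to simplicial spaces over $N\cQ$ by the formula
\[
\Lambda(X)=\colim_{[n]\in\Delta^\op}\ X_{2n+1}\times_{(N\cQ)_{2n+1}}(N\cW_\cQ)_n.
\]
This extension preserves colimits, so it has a right adjoint. The value of the right adjoint at $Y$ has fiber $\Map(\Lambda(\sigma),Y)$ over $\sigma\colon[n]\to\cQ$. It remains to verify the hypotheses of Lemma~\ref{lem:nerve}.

For a morphism $\phi$ of $\cQ$, let $E(\phi)$ be the space of its nonconstant lifts $e\colon e_0\to e_1$ to $\cD$ with $e_1$ constant. Let $\sigma$ have consecutive edges $\phi_1,\dots,\phi_n$. By (D1), a morphism of $\cD_\sigma$ over $i\leq j$ factors uniquely into morphisms over $\phi_{i+1},\dots,\phi_j$. If it is nonconstant with constant target, then by (D2) it has a last nonconstant factor, whose target is constant. So composition is an equivalence, natural in $d\in\cD_\sigma$ and $b\in\cD^c_\sigma$,
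\[
\coprod_{r=1}^n\ \colim_{e\in E(\phi_r)}\Map_{\cD_\sigma}(d,e_0)\times\Map_{\cD^c_\sigma}(e_1,b)\ \xrightarrow{\ \sim\ }\ \Map^\nc(d,b).
\]
The colimit of a representable presheaf is a point, and left Kan extension preserves corepresentable functors. Hence
\[
\Lambda(\sigma)\simeq\coprod_{r=1}^n\ \colim_{e\in E(\phi_r)}\Map_{\cU_{x/}}(\ev(e_1),f)\simeq\coprod_{r=1}^n\Lambda(\phi_r).
\]
This gives (i). It also shows that $\Lambda(\psi\phi)\to\Lambda(\phi)\sqcup\Lambda(\psi)$ is given by taking the last nonconstant factor.

If $\phi$ is inert, then its apex is its target, so $E(\phi)=\emptyset$. Moreover $\psi\phi$ and $\psi$ have the same apex and forward leg, so $E(\psi\phi)\simeq E(\psi)$. This gives (ii).

Finally, $E(\rho_U\phi)$ is empty unless $U$ is a fixed point. In that case it is the part of $E(\phi)$ on which $e_1$ takes the value $U$, and $\ev$ inverts the projection to $U$. So $\coprod_U\Lambda(\rho_U\phi)\simeq\Lambda(\phi)$, which gives (iii).
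\end{proof}

\section{Connectivity and Eckmann-Hilton arguments}
\subsection{The proof of Theorems \ref{thm:links} and \ref{thm:bound}}
\begin{proof}[Proof of Theorem \ref{thm:links}]
Restriction commutes with tensor products, so we may assume that the arity $S$ is a $G$-set. Let $\cU=U\cO$ and $\cV=U\cP$. By Lemma~\ref{lem:underlying}, profiles for $\cO\otimes\cP$ are pairs of profiles $f\colon x\to y$ and $g\colon x'\to y'$. We work over $\cQ=(\cU\times\cV)^\sqcup$, and form $\Lambda$ for the profile $(f,g)$. Put $\cK=\cO^\otimes\times\cP^\otimes$, lying over $\cQ$ by $\eta\boxtimes\eta$.

Since $\cR_Y\to\cQ$ detects inert morphisms, every functor $\cK\to\cR_Y^\otimes$ over $\cQ$ is a bifunctor, and every functor $(\cO\otimes\cP)^\otimes\to\cR_Y^\otimes$ over $\cQ$ is a map of $G$-operads. By (T1), these two spaces of functors agree. As $Y$ is arbitrary, Proposition~\ref{prop:represent} and Lemma~\ref{lem:compute} give
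\[
\Lambda(\cK)\simeq\Lambda\bigl((\cO\otimes\cP)^\otimes\bigr)\simeq L_{(f,g)}(\cO\otimes\cP).
\]

Because $\boxtimes$ is a right adjoint, a map $(x,x')\to z\boxtimes z'$ is a pair of maps $x\to z$ and $x'\to z'$. Passing to spans gives $\cD_\cK\simeq\cD_{\cO^\otimes}\times\cD_{\cP^\otimes}$, where the factors are formed using $x$ and $x'$. A morphism is constant exactly when both its components are. So $\cD^c_\cK$ and $\ev$ also split as products, and the functor $\Map^\nc$ for $\cK$ is the pushout
\[
(\Map^\nc\times\Map)\ \sqcup_{\Map^\nc\times\Map^\nc}\ (\Map\times\Map^\nc).
\]
Products of spaces commute with colimits in each variable. Therefore
\[
\Lambda(\cK)\simeq\bigl(\Lambda(\cO^\otimes)\times\Theta(\cP^\otimes)\bigr)\ \sqcup_{\Lambda(\cO^\otimes)\times\Lambda(\cP^\otimes)}\ \bigl(\Theta(\cO^\otimes)\times\Lambda(\cP^\otimes)\bigr).
\]
By Lemma~\ref{lem:compute}, this is $L_f(\cO)*L_g(\cP)$. The formula for $c_{\cO_1\otimes\dots\otimes\cO_m}$ follows by induction on $m$ and Proposition~\ref{prop:detect}.
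\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Proposition~\ref{prop:quotient}, every link of $\cO_i$ in arity $B$ is $\bar c_{\cO_i}(B)$-connected. Theorem~\ref{thm:links} and the connectivity estimate for joins give \eqref{eq:arity}. Since $I$ is closed under blocks and $\bar c_{\cO_i}\geq\bConn_{\cO_i}$, taking the infimum over $S\in I$ gives \eqref{eq:conn}.
\end{proof}

To recover \eqref{eq:stewart}, let $B\in I$ be nontrivial. If $B\in A\cO_i$, then $\bConn_{\cO_i}(B)=\Conn_{\cO_i}\langle B\rangle\geq\Conn_{\cO_i}(I)$. If $B\notin A\cO_i$, then $\Conn_{\cO_i}(I)=-2$.

\begin{remark}\label{rem:almost}
Suppose $\cO$ is \emph{almost-unital}: for each $H$, either $\Res^G_H\cO$ is unital, or all operations of $\cO$ over $H$ are unary. In the second case put $c_\cO(S)=-2$ for nontrivial $H$-sets $S$. By (T2), $\cO^+=\EE_0\otimes\cO$ is unital. Its restriction to $H$ agrees with that of $\cO$ in the first case, and it has no nontrivial arities over $H$ in the second. So $c_{\cO^+}=c_\cO$. Since $(\cO\otimes\cP)^+\simeq\cO^+\otimes\cP^+$, Theorem~\ref{thm:bound} holds for almost-unital operads, even when their units are defined over different subgroups.
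\end{remark}

\subsection{Sharpness}
We construct operads in which each block contributes a freely chosen space.

\begin{construction}\label{con:labels}
Let $I$ be a unital weak indexing system. Choose a pointed CW complex $Y_B$ for each isomorphism class of nontrivial $B\in I$. Let $\cN_{I\infty}^\otimes\subset\Span(\FF_G)$ be the $G$-operad of spans whose forward leg has all fibers in $I$. A \emph{labeling} of such a span $T\leftarrow R\to T'$ is a $G$-invariant function assigning a point of $Y_B$ to each nontrivial block $B$ of $R$ which lies in a fiber of $R\to T'$. The labelings form a finite product of the spaces $Y_B$.

Consider $n$ composable spans with apexes $R_i$ and labelings $\mu_i$. Let $R$ be the apex of the composite, with projections $p_i\colon R\to R_i$. Given a nontrivial block $B$ of $R$ in a fiber of the forward leg, let $i$ be the largest index such that $p_i$ is nonconstant on $B$. Label $B$ by
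\[
\begin{cases}
\mu_i(p_iB)&\text{if $p_i$ is injective on $G\cdot B$,}\\
\text{the base point}&\text{otherwise.}
\end{cases}
\]
In the first case $p_iB$ is a block isomorphic to $B$, and it lies in a fiber of the $i$th forward leg by the choice of $i$.

This rule is associative. If the spans are first composed in consecutive groups, then the last group whose projection $P$ is nonconstant on $B$ is the group containing $i$. Writing $p_i=p_i'P$, the map $p_i$ is injective on $G\cdot B$ exactly when $P$ is injective there and $p_i'$ is injective on the image. The rule is also unital, continuous, and natural in isomorphisms of spans. So tuples of labelings define a simplicial space over the nerve of $\cN_{I\infty}^\otimes$.

An inert span has no blocks to label, and precomposing with one does not change the labelings. Labelings also split over the orbits of $T'$. By Lemma~\ref{lem:nerve} we obtain a reduced $G$-operad $\cX=\cX(I,Y)$ with support $I$. For an $H$-set $S\in I$,
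\[
\cX(S)=\prod_{\{B\preceq S\}/H}Y_B.
\]
\end{construction}

\begin{lemma}\label{lem:retract}
For nontrivial $S\in I$, the space $Y_S$ is a retract of $L_S(\cX)$.
\end{lemma}
\begin{proof}
The construction commutes with restriction, so assume $S$ is a $G$-set. An $n$-simplex in the nerve of $\cL_S(\cX)$ is a chain $T_0\to\dots\to T_n$ of nontrivial quotients of $S$ in $I$, with labelings of each $T_i\to T_{i+1}$ and of $T_n\to*$. Send it to the label of the block $S$ if $T_n=S$, and to the base point otherwise.

This defines a map to the constant simplicial space $Y_S$. The only face which changes $T_n$ is the last. If $T_{n-1}\neq S$ or $T_n=S$, there is nothing to check. If $T_{n-1}=S\neq T_n$, then $S\to T_n$ is neither constant nor injective, so the composite labels $S$ by the base point, as required. A section is given by the vertices with $T_0=S$ whose other labels are base points.
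\end{proof}

Call a function $c$ from isomorphism classes of arities to $\{-2,\dots,\infty\}$ a \emph{connectivity type} if it is $\infty$ on trivial arities, $c(S)\leq c(B)$ for $B\preceq S$, and $I_c=\{c\geq-1\}$ is a unital weak indexing system. For reduced $\cO$, the function $c_\cO$ is a connectivity type with $I_c=A\cO$. Conversely, given $c$, let $\cX_c=\cX(I_c,Y)$ with $Y_B=S^{c(B)+1}$, where $S^\infty=*$. Then $\conn\cX_c(S)=c_{\cX_c}(S)=c(S)$ for all $S$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Take $\cO_i'=\cX_{c_{\cO_i}}$, and put $d_i=\bar c_{\cO_i}(B)+2$. By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:retract}, $L_B(\cO_i')$ is $(d_i-2)$-connected and has $S^{d_i-1}$ as a retract, where $S^{-1}=\emptyset$. The join of these links has $S^{d_1+\dots+d_m-1}$ as a retract, so its connectivity is exactly $d_1+\dots+d_m-2$. Now apply Theorem~\ref{thm:links}.

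(b) The function $c_i(S)=\Conn_{\cO_i}\langle S\rangle$ is a connectivity type with $I_{c_i}=A\cO_i$. Take $\cO'_i=\cX_{c_i}$. Then $\Conn_{\cO_i'}=\Conn_{\cO_i}$ and $\bar c_{\cO_i'}=\bConn_{\cO_i}$. Taking the infimum over $S\in I$ of the equality in (a) proves (b).

(c) Necessity follows from \eqref{eq:arity}. For sufficiency, let $I$ be the common support. Choose distinct primes $p_B>3$, one for each isomorphism class of nontrivial $B\in I$. Let $M(p,k)=S^{k+1}\cup_pe^{k+2}$, a point if $k=\infty$. Define $\cO=\cX(I,Y)$ and $\cP=\cX(I,Y')$ using
\[
Y_B=M(2,c(B))\vee M\bigl(p_B,\,c''(B)-c'(B)-2\bigr),\qquad Y'_B=M(3,c'(B))\vee M(p_B,c'(B)),
\]
where the second summands are omitted if $c''(B)=\infty$. Then $c_\cO=c$ and $c_\cP=c'$. By Theorem~\ref{thm:links} and (T2), it suffices to show that $Z=L_S(\cO)*L_S(\cP)$ has connectivity $c''(S)$ for each nontrivial $S\in I$.

If $c''(S)$ is finite, then the retract $Y_S*Y'_S$ of $Z$ has nonzero homology in degree $c''(S)+1$, so $\conn Z\leq c''(S)$. For the other inequality, $Z$ is simply connected, being a join of connected spaces. It has finitely generated homology groups, by the simplicial description in Lemma~\ref{lem:retract}. So we may test its connectivity with homology over prime fields $\Bbbk$, using Remark~\ref{rem:homology}.

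Suppose $\Bbbk$ has characteristic $p_B$ for some $B\preceq S$ with $c''(B)$ finite. Then the two links have no reduced $\Bbbk$-homology through degrees $c''(B)-c'(B)-2$ and $c'(B)$ respectively. So $Z$ has none through degree $c''(B)\geq c''(S)$. For any other $\Bbbk$, one of the links is $\Bbbk$-acyclic, and hence so is $Z$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:global}}
\begin{proof}
The support of $\cO\otimes\cP$ is $I\vee J$. Let $B\in I\vee J$ be nontrivial. By Theorem~\ref{thm:links}, $L_B(\cO)*L_B(\cP)$ is nonempty, so by Proposition~\ref{prop:quotient} at least one of $B_I$ and $B_J$ is nontrivial. Hence
\begin{equation}\label{eq:cases}
\bar c_\cO(B)+\bar c_\cP(B)+2\ \geq\ \begin{cases}
k+\ell+2&\text{if both are nontrivial,}\\
k&\text{if only $B_I$ is nontrivial,}\\
\ell&\text{if only $B_J$ is nontrivial.}
\end{cases}
\end{equation}
The second case occurs for some $B$ if and only if $I\not\subset J$. It clearly cannot occur if $I\subset J$. Otherwise, choose $B\in I\setminus J$ of least cardinality. If $B_J$ were nontrivial, the fibers of $B\to B_J$ would be smaller arities in $I$, hence in $J$, forcing $B\in J$. So $B_I=B$ is nontrivial and $B_J$ is a point. Symmetrically, the third case occurs if and only if $J\not\subset I$.

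Thus the least value occurring on the right of \eqref{eq:cases} is $n$, and \eqref{eq:arity} gives the bound. For optimality, take the connectivity types $c$ and $c'$ with supports $I$ and $J$ which equal $k$ and $\ell$ on the nontrivial arities of their supports. For $\cX_c$ and $\cX_{c'}$, both \eqref{eq:cases} and \eqref{eq:arity} are equalities.
\end{proof}

\section{Corollaries}
\subsection{Norms, tensor powers, and single arities}
\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) These arities have no proper nontrivial blocks. By Proposition~\ref{prop:detect}, their links are their structure spaces, and Theorem~\ref{thm:links} applies.

(b) Put $k=c_\cO(S)$. The inequality $\geq$ follows from Theorem~\ref{thm:bound}, so assume $k$ is finite and choose $B\preceq S$ with $\conn L_B(\cO)=k$. If $k=-2$, then this link and its join powers are empty. Otherwise $M=\widetilde H_{k+1}(L_B(\cO))$ is nonzero, since $k\neq0$. It is finitely generated, since $\cO(B)\to L_B(\cO)$ is $k$-connected and so surjective on $\widetilde H_{k+1}$. The $n$-fold join therefore has reduced homology $M^{\otimes n}\neq0$ in degree $n(k+2)-1$. Apply Theorem~\ref{thm:links}.

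(c) Suppose $A\cO$ is closed under quotients, $S\in A\cO$, and $B\preceq S$. Let $T$ be obtained from $S$ by collapsing each translate of $B$ to a point, and choose $\mu\in\cO(T)$. Composing with $\mu$ gives a map $\cO(B)\to\cO(S)$. Restricting to the stabilizer of $B$ and inserting units outside $B$ gives a retraction, because $\cO$ is reduced. So $c_\cO(S)=\conn\cO(S)$; this also holds for $S\notin A\cO$, where both sides are $-2$. The same holds for $\cP$. Since $\bar c_\cO(B)\geq c_\cO(S)$ and $\bar c_\cP(B)\geq c_\cP(S)$ for $B\preceq S$, the inequality follows from \eqref{eq:arity}. The last assertion is Example~\ref{ex:single}.
\end{proof}

\subsection{Two examples for $C_2$}
\begin{example}\label{ex:single}
Let $G=C_2$. Let $I$ consist of all arities over the trivial group and the $C_2$-sets with at most one fixed point. Put $Y_B=S^0$ for nontrivial $C_2$-sets $B\in I$, and $Y_B=*$ over the trivial group. In $\cX(I,Y)$, keep only the labelings which assign base points to all blocks in each fiber containing a fixed point.

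These labelings are closed under composition. Indeed, suppose a fiber of a composite contains a fixed point $(r_1,r_2)$ and a $C_2$-stable block $B$. The fiber containing $r_2$ has only base point labels. If $p_2$ is constant on $B$, then its value is a fixed point of that fiber, hence equals $r_2$. In that case $p_1B$ lies in the fiber containing $r_1$, which also has only base point labels. Lemma~\ref{lem:nerve} now gives a reduced operad $\cO$ with
\[
\cO([C_2/e])=S^0,\qquad\cO(S)=*\quad\text{for }S=*\sqcup[C_2/e].
\]

Let $\cP=\cX_c$, where $c=-1$ on all nontrivial arities. Then $(\cO\otimes\cP)([C_2/e])\simeq S^0*S^0=S^1$ by Corollary~\ref{cor:main}(a). Since $\cO\otimes\cP$ supports all arities, this circle is a retract of $(\cO\otimes\cP)(S)$, as in the proof of (c). But $\conn\cO(S)+\conn\cP(S)+2=\infty$. So the blocks cannot be removed from Theorem~\ref{thm:bound}.
\end{example}

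\begin{example}\label{ex:wirth}
Let $G=C_2$ and $Q=[C_2/e]$. Put $c(S)=-1$ if $S$ is a $C_2$-set with at least two free orbits, and $c(S)=\infty$ for all other arities. Then $\cP=\cX_c$ is contractible in every arity of the indexing system $I$ of sets with trivial action. The implication (a)$\Rightarrow$(c) of \cite[Thm.~D]{EHA} would then make the map $M\sqcup M\to M\times M$ of $\cP$-monoids $0$-connected for every $M$.

Take $M$ to be free on $Q$, so that $M\sqcup M$ is free on $Q\sqcup Q$. The fixed points of the free monoid on a finite $G$-set $T$ contain $\cP(T)$ as a union of components, indexed by the identity of $T$. On this summand the map is the unit insertion
\[
S^0=\cP(Q\sqcup Q)\longrightarrow\cP(Q)\times\cP(Q)=*.
\]
So it is not injective on components, and is not $0$-connected. In algebraic terms, the transfer of a $\cP$-monoid need not be additive, and the spaces $\cP(S)$ for $S\in I$ do not detect this. Nevertheless \eqref{eq:stewart} holds for every $I$, by Theorem~\ref{thm:bound}.
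\end{example}

\end{document}
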